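# Stochastic stability at the boundary of expanding maps: neutral points, arbitrary additive noise and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study torus endomorphisms that expand outside a finite set. Araújo and Tahzibi proved weak stochastic stability under absolutely continuous additive noise when the Jacobian exceeds 1 everywhere. We allow neutral fixed points of Jacobian 1, in every dimension, and arbitrary small additive noise. We determine the stationary density pointwise, up to constants independent of the noise. This gives strong stochastic stability whenever an absolutely continuous invariant probability exists. Under further smoothness assumptions we find the exact order of convergence. An example shows that our non-degeneracy assumption at the neutral points cannot be dropped.

## 1. Results

Let $M=\mathbb T^d$. Let $f:M\to M$ be a $C^{1+\beta}$ local diffeomorphism, $0<\beta\le1$, and put $J=|\det Df|$. We assume:

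**(H1)** $\|Df(x)^{-1}\|\le1$ for all $x$, and the set $K$ where equality holds is finite.

A *noise* is a compactly supported probability measure $\theta$ on $\mathbb R^d$. Put $|\theta|=\max\{|t|:t\in\operatorname{supp}\theta\}$. We compose the maps $f_t=f+t$, with $t$ drawn independently from $\theta$. The subscript $0$ refers to the noiseless case $\theta=\delta_0$. "Acip" means absolutely continuous invariant probability.

### Previous results

Araújo and Tahzibi [AT] proved that if $J>1$ on $K$, then $f$ has a unique acip, which is the weak$^*$ limit of the stationary measures for non-degenerate, absolutely continuous noise. Without the Jacobian condition they showed that zero-noise limits are convex combinations of an acip and periodic measures. They also studied the circle map
$$T_\alpha(x)=\begin{cases}x+2^\alpha x^{1+\alpha},&0\le x<1/2,\\ x-2^\alpha(1-x)^{1+\alpha},&1/2\le x\le1.\end{cases}$$
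They proved convergence to the Dirac mass at $0$ for $\alpha\ge1$, and left stability for $\alpha<1$ open.

Shen and van Strien [SvS] settled that case. They proved $L^1$ convergence of densities for circle maps with neutral points of order $\alpha<1$. Their noise is uniform, or satisfies a quantitative absolute continuity condition, and they give no rate. To my knowledge this is the best previous result for neutral points.

In higher dimensions, Alves and Vilarinho [AV] obtain $L^1$ convergence under assumptions on expansion along random orbits. Hu and Vaienti [HV] construct invariant densities for noiseless maps with a neutral point, and show that distortion can be unbounded. Galatolo and Marsan [GM] obtain rates for uniformly expanding circle maps. Lin [L] observed power laws numerically for systems with intermittency.

### New results

Let $N\subset K$ be the set of periodic points along whose orbit $J=1$. We assume:

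**(H2)** Each $p\in N$ is fixed and, in coordinates centred at $p$,
$$Df(x)=I+Dv_p(x)+o(|x|^{\alpha_p}).$$
Here $\alpha_p>0$, and $v_p$ is a $C^1$ vector field, positively homogeneous of degree $1+\alpha_p$, with $\langle v_p(x),x\rangle>0$ for $x\ne0$.

Under the Jacobian condition of [AT], $N$ is empty and (H2) is vacuous.

Put $\tau(u)=u/\max(1,|u|)$ and
$$\Psi_\theta(r)=\int|\tau(t/r)|^2\,d\theta(t)+\Big|\int\tau(t/r)\,d\theta(t)\Big|.$$
This is a continuous version of Pruitt's function [P] for random walks. For $\theta\ne\delta_0$, let $\ell_p$ be the largest solution of
$$\Psi_\theta(\ell_p)=\ell_p^{\alpha_p}.$$
We have $\liminf_{r\to0}\Psi_\theta(r)>0$ and $\Psi_\theta(r)\le2|\theta|/r$. So $\ell_p$ exists, and $\ell_p\to0$ as $|\theta|\to0$. For $\theta=\delta_0$ put $\ell_p=0$. Define
$$w_\theta(x)=1+\sum_{p\in N}(|x-p|+\ell_p)^{-\alpha_p}.$$

**Theorem A.** Assume (H1) and (H2). There are $\varepsilon_0,C>0$ such that every noise $\theta\neq\delta_0$ with $|\theta|\le\varepsilon_0$ has exactly one absolutely continuous stationary probability $\mu_\theta$. It is ergodic, its density $h_\theta$ is continuous, and
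$$C^{-1}\frac{w_\theta}{\int w_\theta}\le h_\theta\le C\frac{w_\theta}{\int w_\theta}.\tag{1.1}$$
If $\theta$ is absolutely continuous, there is no other stationary probability.

(a) Suppose $\alpha_p<d$ for all $p\in N$. Then $f$ has a unique acip $h_0\,dx$. Its basin has full Lebesgue measure, and $h_0\asymp w_0$. As $|\theta|\to0$, we have $h_\theta\to h_0$ uniformly on compact subsets of $M\setminus N$, and in $L^q$ for $1\le q<d/\max_p\alpha_p$. If $N=\emptyset$, the convergence is uniform on $M$. Moreover
$$\|h_\theta-h_0\|_1\ge C^{-1}\sum_{p\in N}\ell_p^{\,d-\alpha_p}.$$

(b) Suppose some $\alpha_p\ge d$. Then $f$ has no acip, and every limit of $\mu_\theta$ as $|\theta|\to0$ is carried by $\{p:\alpha_p\ge d\}$. If $N=\{p\}$, the basin of $\delta_p$ has full Lebesgue measure. In that case, with $\alpha=\alpha_p$ and $\ell=\ell_p$, the Wasserstein distance satisfies
$$W_1(\mu_\theta,\delta_p)\asymp\begin{cases}1/\log(1/\ell),&\alpha=d,\\ \ell^{\alpha-d},&d<\alpha<d+1,\\ \ell\log(1/\ell),&\alpha=d+1,\\ \ell,&\alpha>d+1.\end{cases}$$

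The noise may be atomic, singular or biased, and the constants do not depend on it.

Now let $\theta$ be the law of $\varepsilon\xi$, where $|\xi|\le1$ and $\xi$ is not almost surely zero. Put $m=2$ if $\mathbb E\xi=0$, and $m=1$ otherwise. For $r\ge\varepsilon$ we have $\Psi_\theta(r)=\varepsilon^2\mathbb E|\xi|^2/r^2+\varepsilon|\mathbb E\xi|/r$. Hence, as $\varepsilon\to0$,
$$\ell_p\asymp\varepsilon^{m/(m+\alpha_p)}.\tag{1.2}$$

**Theorem B.** Assume (H1), (H2), $K=N=\{p\}$ and $\alpha=\alpha_p<d$. Assume that $d=1$, or that $v_p(x)$ is a multiple of $|x|^\alpha x$. Assume that $f$ is $C^3$ off $f^{-1}(p)$, with $|D^jf(x)|\le C|x-p|^{1+\alpha-j}$ for $j=2,3$. Let $\theta$ be the law of $\varepsilon\xi$. If $2\alpha>d-m$, then as $\varepsilon\to0$,
$$\|h_\theta-h_0\|_1\asymp\varepsilon^{m(d-\alpha)/(m+\alpha)}.$$
If $2\alpha\le d-m$, then $\|h_\theta-h_0\|_1=O(\varepsilon^m\log(1/\varepsilon))$.

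In particular, for $T_\alpha$ with $0<\alpha<1$ and uniform noise on $[-\varepsilon,\varepsilon]$,
$$\|h_\theta-h_0\|_1\asymp\varepsilon^{2(1-\alpha)/(2+\alpha)}.$$

Examples exist for all $d$ and $\alpha$. Replace $x\mapsto2x$ on $B(0,1/4)$ by $\rho(|x|)x/|x|$, where $\rho$ is smooth with $\rho'>1$ for $r>0$, $\rho(r)=r+r^{1+\alpha}$ near $0$, and $\rho(r)=2r$ near $1/4$.

Finally, (H2) cannot be replaced by the existence of an acip.

**Theorem C.** For each $\alpha\in(0,1)$ there is a $C^{1+\alpha}$ circle map satisfying (H1), with $K=N=\{0\}$, that has an ergodic acip equivalent to Lebesgue measure and is not stochastically stable. More precisely, there are uniform distributions $\theta_n$ on intervals, with $|\theta_n|\to0$, whose stationary measures converge to $\delta_0$.

### Comparison and method

Theorem A contains the stability theorems of [AT] and, whenever there is an acip, upgrades them to convergence of densities. To my knowledge the following are new:

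- stability of the acip in the presence of such neutral points in all dimensions;
- the removal of all regularity assumptions on the noise, the bound (1.1), the sharp rates and Theorem C, even for $d=1$.

The paper [SvS] also allows maps with corners and some non-additive perturbations. We do not treat these.

Inducing is classical. The oscillation norm in Section 5 comes from Keller [K] and Saussol [S], and was used for neutral points in [HV]. The perturbation argument is in the spirit of Keller and Liverani [KL]. The main new ingredients are Lemmas 1 and 4, which need no bounded distortion.

## 2. Preparation

Constants $c,C>0$ do not depend on $\theta$, and $|\theta|$ is always small. By (H1), $J\ge1$ everywhere and $J>1$ off $K$. So every point has at least two preimages.

**Exactness.** Let $G$ be the inverse of a lift of $f$ to $\mathbb R^d$. The function $\|DG\|$ is periodic under a lattice, is at most $1$, and equals $1$ only on a discrete set. So the continuous nondecreasing function $\omega(a)=\sup_{|y-y'|\le a}|Gy-Gy'|$ satisfies $\omega(a)<a$ for $a>0$. Its iterates therefore tend to $0$. It follows that every nonempty open set is mapped onto $M$ by some iterate of $f$.

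**Local estimates.** Fix $p\in N$, take it as the origin and drop the index $p$. Put $q(x)=\langle v(x),x\rangle/|x|^2\asymp|x|^\alpha$. Then
$$|f(x)|/|x|=1+q+o(|x|^\alpha),\qquad J=1+\operatorname{div}v+o(|x|^\alpha).$$
In particular, for small $x$,
$$|f(x)-x|\le C|x|^{1+\alpha},\quad J(x)\le1+C|x|^\alpha,\quad |f(x)|\ge|x|(1+c|x|^\alpha).\tag{2.1}$$
By (H1) and homogeneity, the symmetric part of $Dv$ is nonnegative. Euler's identity $Dv(x)x=(1+\alpha)v(x)$ then gives $\operatorname{div}v\ge(1+\alpha)q$. So for fixed $s\in(\alpha,\alpha+1)$ and small $x$,
$$\frac1{J(x)}\Big(\frac{|f(x)|}{|x|}\Big)^s\le1-c|x|^\alpha.\tag{2.2}$$
This also holds with $\alpha$ in place of $s$. In Theorem B we have $\operatorname{div}v=(d+\alpha)q$, so any $s\in(\alpha,\alpha+d)$ is allowed there.

**An adapted metric.** Let $Z\supset N$ be the union of the periodic orbits contained in $K$. Every orbit starting in $K\setminus Z$ eventually leaves that set. So there is a smooth function $b$, vanishing near $Z$, with $b(f(z))>b(z)$ for $z\in K\setminus Z$. For small $\eta>0$, the map $f$ strictly expands the metric $e^{\eta b}|dx|$ at every point outside $Z$. We write $\operatorname{dist}$ for the distance in this metric, which is Euclidean near $Z$. Integrals and Jacobians remain Euclidean.

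Choose $r_0>0$ small enough for the following to hold.

- The balls $B(z,2r_0)$, $z\in Z$, are disjoint, and $f$ is injective on their union.
- These balls and their images have diameter less than $1/10$ and lie well inside the region where $b=0$.
- The image of $B(z,2r_0)$ meets $B(z',2r_0)$ only if $z'=f(z)$.
- On the balls around $N$, (2.1) and (2.2) hold, and $|f(x)-x|\le|x|/2$.
- If $z\in Z$ and $J(z)>1$, then $\inf_{B(z,r_0)}J>1$.

Let $\chi$ be a smooth nonincreasing function of $\operatorname{dist}(\cdot,Z)$, equal to $1$ on $B(Z,r_0/2)$ and supported in $B(Z,r_0)$. If $Z=\emptyset$, put $\chi=0$.

There are $\lambda<1$ and $\delta_*\in(0,r_0/8)$ with the following property. For small $t$, the inverse branches of $f_t$ on balls of radius $\delta_*$ are $1$-Lipschitz, and those whose image meets $\{\chi<1\}$ are $\lambda$-Lipschitz.

**Operators.** Put
$$L\varphi(y)=\sum_{f(x)=y}\frac{\varphi(x)}{J(x)},\qquad Q\varphi(y)=\int\varphi(y-t)\,d\theta(t),\qquad P=QL.$$
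Stationary densities are the fixed densities of $P$. Define
$$A\varphi=P(\chi\varphi),\qquad S\varphi=P((1-\chi)\varphi),\qquad U=\sum_{n\ge0}A^n,\qquad R=SU.$$
We add the subscript $\theta$ when needed. All these operators are positive. Injectivity of $f$ on $\operatorname{supp}\chi$ gives $A1\le1$.

## 3. The Green function

**Lemma 1.** We have $U_\theta1\asymp w_\theta$, uniformly in $\theta$. Moreover $A_0^n1=O(n^{-1-c})$ uniformly on compact subsets of $M\setminus N$.

*Proof.* For $n\ge1$ we have $A^n=\sum_OA_O^n$, where $O$ runs over the orbits in $Z$ and $A_O$ uses only the part of $\chi$ near $O$. If $O\not\subset N$, the single backward branch loses a fixed factor in each period, so $A_O^n1\le Ce^{-cn}$. It remains to treat $A_p$ for $p\in N$. Take $p=0$.

*The noiseless case.* Let $y\neq0$ be near $0$, and let $x_n$ be its local backward orbit. By (2.1), $|x_n|^{-\alpha}\ge|y|^{-\alpha}+cn$. By (2.2),
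$$A_p^n1(y)\le(|x_n|/|y|)^s\le(1+cn|y|^\alpha)^{-s/\alpha}.$$
For small $y$ we also have $A_p^n1(y)\ge(1-C|y|^\alpha)^n$. Since $s>\alpha$, both assertions follow.

*The case $\theta\ne\delta_0$.* We work in $\mathbb R^d$. Write $A_p=QL_*$, where $L_*\varphi(f(x))=(\chi\varphi/J)(x)$ for $|x|<r_0$, and $L_*\varphi=0$ elsewhere.

Every $\varphi$ with bounded $C^2$ norm satisfies
$$|\varphi(z-u)-\varphi(z)+\nabla\varphi(z)\cdot\tau(u)|\le C\|\varphi\|_{C^2}|\tau(u)|^2.$$
Since $\Psi_\theta(\ell)=\ell^\alpha$, we obtain
$$\|Q[\varphi(\cdot/r)]-\varphi(\cdot/r)\|_\infty\le C\|\varphi\|_{C^2}\,\ell^\alpha\qquad(r\ge\ell).\tag{3.1}$$
For $r>\ell$, apply the case $r=\ell$ to $\varphi(\ell\,\cdot/r)$.

Choose a unit vector $e$ with $e\cdot\int\tau(t/\ell)\,d\theta=|\int\tau(t/\ell)\,d\theta|$. With $z=x/\ell$, define
$$\Phi_k(z)=(1+|z|^2/k^2)^{-\alpha/2},\qquad\zeta(z)=(4+e\cdot z)\exp(-|z|^2),$$
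$$V(x)=\Phi_k(z)+\eta\zeta(z).$$
We will choose $\eta$ small and then $k\ge1$ large, independently of $\theta$. For small $\eta$ we have $V\ge\Phi_k/2$. We need three estimates, in which $Q$ acts in the variable $x$.

(i) We have $1-\exp(-|u|^2)\ge|\tau(u)|^2/2$ and $|u\exp(-|u|^2)-\tau(u)|\le|\tau(u)|^2$. Hence
$$\zeta(0)-\zeta(-u)\ge|\tau(u)|^2+e\cdot\tau(u).$$
So $\ell^{-\alpha}(\zeta-Q\zeta)\ge1$ at $z=0$. By (3.1) applied to $\zeta$ and its derivatives, this function of $z$ is uniformly bounded and uniformly Lipschitz. Therefore
$$\ell^{-\alpha}(\zeta-Q\zeta)\ge\tfrac12-C\min(1,|z|^\alpha).$$

(ii) We have $|D^2\Phi_k|\le C/k^2$, $|\nabla\Phi_k|\le C|z|/k^2$ and $1-\Phi_k\le C|z|^2/k^2$. Use Taylor's formula for $|u|\le1$, and $\Phi_k(z-u)\le1$ for $|u|>1$. This gives
$$\Phi_k(z-u)-\Phi_k(z)\le-\nabla\Phi_k(z)\cdot\tau(u)+C\frac{1+|z|^2}{k^2}|\tau(u)|^2.$$
Together with (3.1), it yields
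$$\ell^{-\alpha}(\Phi_k-Q\Phi_k)\ge-CE_k(z),\qquad E_k(z)=\min\Big(1,\frac{1+|z|^2}{k^2}\Big).$$

(iii) Let $|x|<r_0$. Since $\Phi_k(f(x)/\ell)\ge(|x|/|f(x)|)^\alpha\Phi_k(z)$, inequality (2.2) gives
$$\Phi_k(f(x)/\ell)-\Phi_k(z)/J(x)\ge c|x|^\alpha\Phi_k(z).$$
By (2.1) and the decay of $\zeta$ and $\nabla\zeta$,
$$|\zeta(f(x)/\ell)-\zeta(z)/J(x)|\le C|x|^\alpha\Phi_1(z).$$
As $\Phi_1\le\Phi_k$, for small $\eta$ and all $k\geq 1$ we get
$$V(f(x))-V(x)/J(x)\ge c\,\ell^\alpha\min(|z|,k)^\alpha.$$

Now write $V-L_*QV=(V-L_*V)+L_*(V-QV)$. For $|x|<r_0$, estimates (i)–(iii) give
$$\ell^{-\alpha}(V-L_*QV)(f(x))\ge c\min(|z|,k)^\alpha+\frac{\eta\chi(x)}{2J(x)}-C\eta\min(1,|z|^\alpha)-CE_k(z).$$
Fix $\eta$ so that the third term is at most half the first in absolute value. For small $\ell$ we have $\chi/J\ge1/2$ on $|z|\le1$. So the first three terms sum to at least $c'(1+\min(|z|,k)^\alpha)$, with $c'$ independent of $k$.

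Treating $|z|\le\sqrt k$ and $|z|>\sqrt k$ separately, we see that
$$\sup_z\frac{E_k(z)}{1+\min(|z|,k)^\alpha}\longrightarrow0\qquad(k\to\infty).$$
Fix $k$ large. Then $V-L_*QV\ge c\ell^\alpha$ on $f(B(0,r_0))$. The same holds on the rest of the unit ball, where $L_*QV=0$ and $V\ge c\ell^\alpha$.

Applying $Q$, we find that $W=QV\geq0$ satisfies $W-A_pW\ge c\ell^\alpha$ on $B(0,1/2)$. By iteration and (3.1), on that ball
$$\sum_{n\ge0}A_p^n1\le C\ell^{-\alpha}W\le C\ell^{-\alpha}V+C\le C(|x|+\ell)^{-\alpha}.$$

For the lower bound put $V_1(x)=\Phi_1(x/\ell)$. Then $|V_1-L_*V_1|\le C\ell^\alpha$. Indeed, on $f(B(0,r_0/2))$ this follows from (2.1), and elsewhere both terms are $O(\ell^\alpha)$. With (3.1) we get $V_1\le A_pV_1+C\ell^\alpha$. Since $A_p^nV_1\le A_p^n1\to0$, iteration gives $V_1\le C\ell^\alpha\sum_nA_p^n1$. ∎

We record some consequences. For $\theta\ne\delta_0$, the sequence $A^n1$ decreases and its sum is bounded. So $\|A^n1\|_\infty\to0$, and the series $U$ converges in operator norm on $C(M)$. For $\theta=\delta_0$ and continuous $\varphi$, the series $U_0\varphi$ converges locally uniformly off $N$.

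Since $1-\chi$ vanishes near $N$, the operators $R_\theta$ are uniformly bounded on $C(M)$. Summing the identity $\int SA^n\varphi=\int A^n\varphi-\int A^{n+1}\varphi$ shows that $R_\theta$ preserves integrals. It is therefore also a contraction of $L^1$.

**Lemma 2.** Let $\varphi\in C(M)$. As $|\theta|\to0$, we have $U_\theta\varphi\to U_0\varphi$ locally uniformly off $N$, and $R_\theta\varphi\to R_0\varphi$ uniformly.

*Proof.* Each $A_\theta^j\varphi$ converges uniformly to $A_0^j\varphi$. Since $w_\theta\le w_0$, Lemma 1 bounds the tail by
$$\sum_{j\ge n}A_\theta^j1=A_\theta^nU_\theta1\le CA_\theta^nU_01.$$
Let $X\subset M\setminus N$ be compact and fix $n$. Because $f(N)=N$, the $n$-step random preimages of $X$ stay in a fixed compact subset of $M\setminus N$ for small $|\theta|$. The function $U_01$ is continuous there. So $A_\theta^nU_01$ converges uniformly on $X$ to $A_0^nU_01=O(n^{-c})$. This proves the first claim, and the second follows from it. ∎

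## 4. The induced operator without noise

For $0<\delta\le\delta_*$ put
$$\operatorname{osc}_\delta\varphi(x)=\sup_{\operatorname{dist}(x,x')\le\delta}|\varphi(x)-\varphi(x')|.$$

We use Hennion's theorem [H] in the following form. Let $T$ be a bounded operator on a Banach space whose unit ball is totally bounded in a weaker norm $|\cdot|$. If $\|T^n\varphi\|\le a_n\|\varphi\|+C_n|\varphi|$ for all $n$, then the essential spectral radius of $T$ is at most $\liminf a_n^{1/n}$.

**Lemma 3.** There is a continuous $g_0>0$ with $R_0g_0=g_0$ and $\int g_0=1$, such that $R_0^n\varphi\to(\int\varphi)g_0$ uniformly for every $\varphi\in C(M)$.

*Proof.* If $Z=\emptyset$, then $f$ is expanding in the adapted metric and $R_0=L$. The statement is then the classical Ruelle–Perron–Frobenius theorem. So assume $Z\ne\emptyset$.

The value $R_0\varphi(y)$ is a sum over paths $(x_0,\dots,x_n)$, $n\ge0$, with $f(x_0)=y$ and $f(x_j)=x_{j-1}$. Each path contributes $\varphi(x_n)$ times the weight
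$$\frac{1-\chi}{J}(x_0)\prod_{j=1}^n\frac\chi J(x_j).$$
For each $n$, at most $|\deg f|$ weights are nonzero. By Lemma 1 each is $O((n+1)^{-1-c})$.

If $\operatorname{dist}(y,y')\le\delta$, pair the paths over $y$ and $y'$ by inverse branches. Paired weights differ by at most $C(n+1)\delta^\beta$. The sum of all the differences is thus at most
$$C\sum_n\min\big((n+1)\delta^\beta,(n+1)^{-1-c}\big)\le C\delta^\kappa$$
for some $\kappa\in(0,1)$. A path of nonzero weight begins with a $\lambda$-Lipschitz branch. Hence
$$\operatorname{osc}_\delta(R_0\varphi)\le R_0(\operatorname{osc}_{\lambda\delta}\varphi)+C\delta^\kappa\|\varphi\|_\infty.$$
Iterating gives
$$\|R_0^n\varphi\|_{C^\kappa}\le C\lambda^{n\kappa}\|R_0^n1\|_\infty\|\varphi\|_{C^\kappa}+C_n\|\varphi\|_\infty.$$

Let $\varrho=\lim\|R_0^n1\|_\infty^{1/n}\ge1$. On $C^\kappa$, the spectral radius is at least $\varrho$ and the essential spectral radius is at most $\lambda^\kappa\varrho$. So the spectral radius is the modulus of an eigenvalue. Since $R_0$ contracts $L^1$, the spectral radius is $1$ and there are no Jordan blocks on the unit circle.

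Suppose $R_0\varphi=\nu\varphi$ with $|\nu|=1$ and $\varphi\ne0$. Then $g=|\varphi|$ satisfies $g\le R_0g$, and comparing integrals gives $g=R_0g$. The function $H=U_0g$, with values in $[0,\infty]$, satisfies
$$H=g+A_0H=S_0H+A_0H=LH.$$
It is positive on an open set, hence everywhere by exactness. Every point has a preimage outside $\operatorname{supp}\chi$, so $g=S_0H>0$ everywhere.

Put $u=\varphi/g$. Equality in the triangle inequality gives $u(x_n)=\nu u(y)$ for every path of positive weight. Choose $x$ with $0<\chi(x)<1$. Then $\chi(f(x))\le\chi(x)<1$. The path $(x)$ over $f(x)$ gives $u(x)=\nu u(f(x))$. The paths $(f(x))$ and $(f(x),x)$ over $f^2(x)$ give $u(f(x))=u(x)$. So $\nu=1$.

A real fixed function of integral zero vanishes somewhere, so by the above it is identically zero. Thus $1$ is a simple eigenvalue and the only one on the unit circle. This proves the lemma for $\varphi\in C^\kappa$. In particular $\sup_n\|R_0^n1\|_\infty<\infty$, and the general case follows by density. ∎

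## 5. The induced operator with noise

In this section $\theta\ne\delta_0$. Put $\Omega(\varphi,\delta)=\int\operatorname{osc}_\delta\varphi\,dx$.

**Lemma 4.** After decreasing $\kappa$ and $\delta_*$ independently of $\theta$,
$$\Omega(R\varphi,\delta)\le\Omega(\varphi,\lambda\delta)+C\delta^\kappa\|\varphi\|_\infty\qquad(\varphi\in C(M),\ \delta\le\delta_*).$$

*Proof.* Let $\|\varphi\|_\infty=1$ and $u=U\varphi$. Then $u$ is continuous and $|u|\le Cw_\theta$. Let $\bar u(x)$ be the supremum of $|u|$ on the closed $\delta$-ball about $x$.

We have $u=\varphi+Au$. Pairing inverse branches of $f_t$ and using the Hölder continuity of $\chi/J$, we get
$$\operatorname{osc}_\delta u\le\operatorname{osc}_\delta\varphi+A(\operatorname{osc}_\delta u)+C\delta^\beta P\bar u.\tag{5.1}$$

Fix $a\in(0,1/2]$ with $a\alpha_p\le\beta/2$ for all $p$, and put $\rho=\delta^a$. We may assume $8\delta\le\rho\le r_0/4$. Fix a smooth bump function $0\le\vartheta\le1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Set
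$$N'=\{p\in N:\ell_p\le\rho\},\qquad\psi(x)=1-\sum_{p\in N'}\vartheta\Big(\frac{x-p}\rho\Big),$$
$$\psi^*(x)=\int\psi(f(x)+t)\,d\theta(t).$$
Multiply (5.1) by $\psi$ and integrate. Since $\psi(1-\chi)=1-\chi$ and $\operatorname{osc}_\delta u\le2\bar u$,
$$\int(1-\chi)\operatorname{osc}_\delta u\le\Omega(\varphi,\delta)+2\int(\psi^*-\psi)_+\,\bar u+C\delta^\beta\int\psi^*\bar u.$$

For $p\in N'$ and $x\in B(p,2\rho)$, inequality (3.1), applied to the reflected bump, gives $|\psi^*(x)-\psi(f(x))|\le C\ell_p^{\alpha_p}$. We distinguish three regions.

- If $|x-p|\le\rho/4$ with $p\in N'$, then $\psi(x)=\psi(f(x))=0$ and $\bar u\le C\ell_p^{-\alpha_p}$. So $\psi^*\bar u\le C$.
- If $\rho/4<|x-p|<2\rho$ with $p\in N'$, then $\bar u\le C\rho^{-\alpha_p}\le C\delta^{-\beta/2}$. By (2.1), $|\psi^*-\psi|\le C\rho^{\alpha_p}$.
- Elsewhere $\psi=1\ge\psi^*$ and $\bar u\le C\delta^{-\beta/2}$.

It follows that
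$$\int(1-\chi)\operatorname{osc}_\delta u\le\Omega(\varphi,\delta)+C\rho^d+C\delta^{\beta/2}.\tag{5.2}$$

Finally, $|u|\le C$ within distance $\delta_*$ of $\{\chi<1\}$. Pairing branches again gives
$$\operatorname{osc}_\delta(Su)\le S(\operatorname{osc}_{\lambda\delta}u)+C\delta^\beta.$$
Integrate this, and apply (5.2) with $\lambda\delta$ in place of $\delta$. ∎

Let $\mathcal B$ be the Banach space of real continuous functions for which
$$\|\varphi\|_{\mathcal B}=\|\varphi\|_\infty+[\varphi]<\infty,\qquad[\varphi]=\sup_{\delta\le\delta_*}\delta^{-\kappa}\Omega(\varphi,\delta).$$
It contains the Lipschitz functions. Lemma 4 gives
$$[R\varphi]\le\lambda^\kappa[\varphi]+C\|\varphi\|_\infty.\tag{5.3}$$

**Lemma 5.** For small $|\theta|$,
$$\|R_\theta^n\varphi\|_{\mathcal B}\le Ce^{-cn}\|\varphi\|_{\mathcal B}\qquad\text{whenever }\textstyle\int\varphi=0.\tag{5.4}$$
The functions $R_\theta^n1$ are bounded in $\mathcal B$, uniformly in $n$ and $\theta$, and converge to a fixed point $g_\theta$. As $|\theta|\to0$, $g_\theta\to g_0$ uniformly.

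*Proof.* We claim that for each $\eta>0$ there is $n_0$ with the following property. For each $n\ge n_0$, once $|\theta|$ is small enough in terms of $\eta$ and $n$,
$$\Big\|R_\theta^j\varphi-\Big(\int\varphi\Big)g_0\Big\|_\infty\le\eta\|\varphi\|_{\mathcal B}\qquad(n_0\le j\le n,\ \varphi\in\mathcal B).\tag{5.5}$$

Take a finite continuous partition of unity $(e_i)$ whose supports have diameter at most $\delta$. For $\|\varphi\|_{\mathcal B}\le1$, put
$$\varphi^+=\sum_i\Big(\sup_{\operatorname{supp}e_i}\varphi\Big)e_i,\qquad\varphi^-=\sum_i\Big(\inf_{\operatorname{supp}e_i}\varphi\Big)e_i.$$
Then $\varphi^-\le\varphi\le\varphi^+$ and $\int|\varphi^\pm-\varphi|\le\delta^\kappa$. Fix $\delta$ with $\delta^\kappa\|g_0\|_\infty\le\eta/2$. Lemmas 3 and 2, applied to the finitely many $e_i$, give $\|R_\theta^j\varphi^\pm-(\int\varphi^\pm)g_0\|_\infty\le\eta/2$ in the stated range. Positivity of $R_\theta$ now proves (5.5).

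If $\int\varphi=0$, then (5.3) and (5.5) give
$$\|R_\theta^n\varphi\|_{\mathcal B}\le\big(C_{n_0}\lambda^{\kappa(n-n_0)}+C\eta\big)\|\varphi\|_{\mathcal B},$$
where $C$ does not depend on $\eta$ or $n$. Choose $\eta$, then $n$, then the bound on $|\theta|$, so that the bracket is at most $1/2$. This proves (5.4).

Applying (5.4) to $R_\theta1-1$ proves the second assertion. Applying (5.5) to $g_\theta$, with $\eta$ arbitrary, proves the third. ∎

## 6. Proof of Theorem A

**Existence and (1.1).** For small $|\theta|$, including $\theta=\delta_0$, put $H_\theta=U_\theta g_\theta$. Then
$$H_\theta=g_\theta+AH_\theta=SH_\theta+AH_\theta=PH_\theta.$$
Lemmas 3 and 5 give $g_\theta\asymp1$. So $H_\theta\asymp w_\theta$ by Lemma 1. When $H_\theta$ is integrable, put $h_\theta=H_\theta/\int H_\theta$.

**Uniqueness.** Let $h\ge0$ be integrable with $Ph=h$, and put $g=Sh$. Then $h=\sum_{j<n}A^jg+A^nh$. We have $\|A^nh\|_1\to0$, because $A$ contracts $L^1$ and $\|A^n1\|_1\to0$. Hence $h=Ug$ and $g=Rg$.

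By Lemma 3 or Lemma 5, and density, $R^ng\to(\int g)g_\theta$ in $L^1$. So $h$ is a multiple of $H_\theta$. Uniqueness implies ergodicity, since the restriction of a stationary measure to an invariant set is stationary. If $\theta$ is absolutely continuous, so is every stationary measure.

Note that $H_0$ is integrable exactly when all $\alpha_p<d$.

**Part (a).** The acip is ergodic and equivalent to Lebesgue measure, so its basin has full measure. Lemmas 1, 2 and 5 give $H_\theta\to H_0$ locally uniformly off $N$. Since $H_\theta\le Cw_0$, dominated convergence gives convergence in $L^q$.

For a small fixed $c_1$, on $B(p,c_1\ell_p)$ we have
$$h_0-h_\theta\ge c|x-p|^{-\alpha_p}-C\ell_p^{-\alpha_p}\ge\ell_p^{-\alpha_p}.$$
Integrating gives the lower bound.

**Part (b).** By the uniqueness argument there is no acip. As $|\theta|\to0$ we have $\int w_\theta\to\infty$. The integral of $w_\theta$ outside any neighbourhood of $\{p:\alpha_p\ge d\}$ stays bounded. So (1.1) gives the assertion about limits.

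Let $X\subset M\setminus N$ be compact. By Birkhoff's theorem for the $\sigma$-finite invariant measure $H_0\,dx$, the averages of $1_X$ converge almost everywhere to an invariant function $\phi\in L^1(H_0\,dx)$. Then $\phi H_0$ is an integrable invariant density, so $\phi=0$. If $N=\{p\}$, the basin of $\delta_p$ therefore has full measure. Finally,
$$W_1(\mu_\theta,\delta_p)=\int|x-p|\,d\mu_\theta\asymp\frac{\int_0^1r^d(r+\ell)^{-\alpha}\,dr}{\int_0^1r^{d-1}(r+\ell)^{-\alpha}\,dr},$$
which gives the four cases. ∎

## 7. Proof of Theorem B

The lower bound follows from Theorem A(a) and (1.2). We prove the upper bound. Write $r(x)=|x-p|$. Constants may now depend on $\xi$.

Choose $\gamma$ with $0<\gamma<d$ and $\gamma\le m+\alpha$, as follows. If $2\alpha>d-m$, take $\gamma>d-\alpha$. Otherwise take $\gamma=m+\alpha$. Carry out Section 2 with $s=\alpha+\gamma$.

**Step 1: regularity of $H_0$.** We show that $H_0$ is locally $C^{1,1}$ off $p$, with
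$$|D^jH_0|\le Cr^{-\alpha-j}\quad\text{almost everywhere},\qquad j=1,2.\tag{7.1}$$

Put $\sigma=\|Df^{-1}\|$. Off $p$, the chain rule gives
$$|DL\varphi|\le L\big(\sigma|D\varphi|+Cr^{\alpha-1}|\varphi|\big),$$
$$|D^2L\varphi|\le L\big(\sigma^2|D^2\varphi|+Cr^{\alpha-1}|D\varphi|+Cr^{\alpha-2}|\varphi|\big).$$
Take $p=0$. The assumption on $v$ gives $\sigma\le1-q+o(r^\alpha)$. Hence
$$\frac{\sigma^j}{J}\Big(\frac{|f(x)|}{|x|}\Big)^{\alpha+j}\le1-d\,q+o(r^\alpha).$$
The other inverse branches contribute bounded terms. So on $M\setminus\{p\}$,
$$r^{-\alpha-j}-L(\sigma^jr^{-\alpha-j})\ge cr^{-j}-C.$$
Also $H_0-L(\sigma^jH_0)=L((1-\sigma^j)H_0)\ge c$, since every point has a preimage outside $B(p,r_0)$. For a large constant $C_1$, the functions $Y_j=r^{-\alpha-j}+C_1H_0\asymp r^{-\alpha-j}$ therefore satisfy
$$L(\sigma^jY_j)\le Y_j-cr^{-j}.$$

The functions $\varphi_n=L^n1$ are $C^2$ off $p$, and $\varphi_n\le CH_0$. Also $L(r^{-j})\le Cr^{-j}$. If $|D\varphi_n|\le M_1Y_1$, then
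$$|D\varphi_{n+1}|\le M_1(Y_1-cr^{-1})+Cr^{-1}\le M_1Y_1,$$
provided $M_1$ is large. So this bound holds for all $n$. The same induction then gives $|D^2\varphi_n|\le M_2Y_2$.

A subsequence of the Cesàro averages of $\varphi_n$ converges in $C^1_{\rm loc}(M\setminus\{p\})$ and in $L^1$. The limit is an invariant probability density, hence equals $h_0$. This proves (7.1).

It follows that $g_0=L((1-\chi)H_0)$ has bounded first and second derivatives off $p$. So $g_0$ is Lipschitz on $M$. If $d\ge2$, its gradient extends across the single point $p$ as a Lipschitz function. Thus $\|(Q-I)g_0\|_\infty$ is $O(\varepsilon)$ for $d=1$ and $O(\varepsilon^m)$ for $d\ge2$. By (1.2), in both cases
$$\|(Q-I)g_0\|_\infty\le C\ell^\gamma.\tag{7.2}$$

**Step 2: comparison of Green functions.** Put $\Delta=U_\theta g_0-H_0$. Since $A_0H_0=H_0-g_0$,
$$\Delta=A_\theta\Delta+(Q-I)(H_0-g_0).$$
We have $\varepsilon=o(\ell)$ and $\varepsilon^m\asymp\ell^{m+\alpha}$. On $\{r\ge\ell\}$, Taylor's formula and (7.1) bound the last term in absolute value by
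$$C\varepsilon^mr^{-\alpha-m}\le C(\ell/r)^\gamma.$$

By (2.2), $A_0r^{-s}\le r^{-s}-cr^{-\gamma}$. Applying $Q$ near $p$, we get for $r\ge\ell$
$$A_\theta r^{-s}\le r^{-s}-c'r^{-\gamma}+C(\ell/r)^{m+\alpha}r^{-\gamma}.$$
Outside a small ball about $p$, the left side vanishes. So for a large fixed $k$,
$$A_\theta r^{-s}\le r^{-s}-c''r^{-\gamma}\quad\text{on }\{r\ge k\ell\}.$$

Put $F=(|\Delta|-C_2\ell^\gamma r^{-s})_+$, with $F(p)=0$. Since $|\Delta|\le Cr^{-\alpha}$, for large $C_2$ the function $F$ is bounded and vanishes on $\{r\le k\ell\}$. Increasing $C_2$, the preceding estimates give $F\le A_\theta F$ everywhere. Hence $F\le A_\theta^nF\to0$. We conclude that
$$|\Delta|\le Cr^{-\alpha}\min\big(1,(\ell/r)^\gamma\big).\tag{7.3}$$

**Step 3: conclusion.** Put
$$\phi=R_\theta g_0-g_0=S_\theta\Delta+(Q-I)g_0.$$
Then $\int\phi=0$ and $\|\phi\|_{\mathcal B}\le C$. By (7.2) and (7.3), $\|\phi\|_\infty\le C\ell^\gamma$. Lemma 5 gives $g_\theta-g_0=\sum_{n\ge0}R_\theta^n\phi$. It also shows that the positive operators $R_\theta^n$ are uniformly bounded on $C(M)$. Therefore
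$$\|g_\theta-g_0\|_\infty\le C\sum_n\min(\ell^\gamma,e^{-cn})\le C\ell^\gamma\log(1/\ell).$$
Since $H_\theta-H_0=U_\theta(g_\theta-g_0)+\Delta$, normalising yields
$$\|h_\theta-h_0\|_1\le C\ell^\gamma\log(1/\ell)+C\ell^{d-\alpha}+C\ell^\gamma\int_\ell^1\rho^{\,d-1-\alpha-\gamma}\,d\rho.$$
If $\gamma>d-\alpha$, this is $O(\ell^{d-\alpha})$. Otherwise $\gamma=m+\alpha\le d-\alpha$, and it is $O(\ell^{m+\alpha}\log(1/\ell))$. Now apply (1.2). ∎

## 8. Proof of Theorem C

Choose $u\in C_c^\infty(1,2)$ such that the derivative of $2^\alpha x^{1+\alpha}+u(x)$ is positive for $x>0$, except for a zero of order exactly two at $3/2$. Put $u_k(x)=2^{-k(1+\alpha)}u(2^kx)$. These functions have disjoint supports. We take
$$f=T_\alpha+\sum_{n\ge1}c_nu_{k_n},\qquad 0<c_n<1,\quad 3\le k_1<k_2<\cdots.$$

**Existence of an acip.** For any such choice, $f'>1$ off $0$ and $|f''(x)|\le C|x|^{\alpha-1}$. So $f$ is $C^{1+\alpha}$. Near $0$, the function $f(x)-x$ is increasing and agrees with $T_\alpha(x)-x$ at the points $\pm2^{-k}$. Hence $|f(x)-x|\asymp|x|^{1+\alpha}$.

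Let $Y\ni1/2$ be the interval bounded by the orbit of period two. The first return map to $Y$ has full branches and is uniformly expanding. The fundamental domains $I_j$ on the two sides of $0$ satisfy
$$\sum_j|I_j|\sup_{I_j}|f''|\le C\int|x|^{\alpha-1}\,dx<\infty.$$
So the return map has uniformly Lipschitz distortion. The set of points with return time greater than $n$ has measure $O(n^{-1/\alpha})$, which is summable.

A uniformly expanding full-branch map with Lipschitz distortion has an ergodic invariant density bounded above and below (the folklore theorem). Spreading this measure along excursions gives an ergodic acip of $f$ equivalent to Lebesgue measure.

**Choice of parameters.** We proceed inductively. Given the earlier parameters and $k_n$, put
$$f^{(n)}=T_\alpha+\sum_{i<n}c_iu_{k_i}+u_{k_n},\qquad p_n=\tfrac32\,2^{-k_n},\qquad t_n=p_n-f^{(n)}(p_n)<0.$$
The map $f^{(n)}+t_n$ satisfies (H1) with $K=\{0,p_n\}$. It fixes $p_n$ and maps $0$ outside $K$. So $N=\{p_n\}$, and (H2) holds with exponent $2$.

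By Theorem A(b), there is a uniform distribution $\theta_n$, on an interval of length less than $1/n$ about $t_n$, such that the unique $\theta_n$-stationary measure of $f^{(n)}$ is within $1/n$ of $\delta_{p_n}$ in $W_1$.

For fixed noise, weak limits of stationary measures of uniformly convergent maps are stationary for the limit map. So there is $\eta_n>0$ such that, for any continuous map uniformly within $\eta_n$ of $f^{(n)}$, every $\theta_n$-stationary measure is within $2/n$ of $\delta_{p_n}$.

Choose $c_n$ close enough to $1$, and require all later $k_i$ to be large enough, that $\|f-f^{(n)}\|_\infty<\eta_n$. Since $p_n\to0$ and $t_n\to0$, the theorem follows. ∎

## References

[AT] V. Araújo, A. Tahzibi, *Stochastic stability at the boundary of expanding maps*, Nonlinearity 18 (2005), 939–958; arXiv:math/0404368.

[AV] J. F. Alves, H. Vilarinho, *Strong stochastic stability for non-uniformly expanding maps*, arXiv:1002.4992.

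[GM] S. Galatolo, H. Marsan, *Quadratic response and speed of convergence of invariant measures in the zero-noise limit*, arXiv:2007.05339.

[H] H. Hennion, *Sur un théorème spectral et son application aux noyaux lipchitziens*, Proc. Amer. Math. Soc. 118 (1993), 627–634.

[HV] H. Hu, S. Vaienti, *Absolutely continuous invariant measures for nonuniformly expanding maps*, arXiv:math/0510527.

[K] G. Keller, *Generalized bounded variation and applications to piecewise monotonic transformations*, Z. Wahrsch. Verw. Gebiete 69 (1985), 461–478.

[KL] G. Keller, C. Liverani, *Stability of the spectrum for transfer operators*, Ann. Scuola Norm. Sup. Pisa 28 (1999), 141–152.

[L] K. K. Lin, *Convergence of invariant densities in the small-noise limit*, arXiv:math/0406201.

[P] W. E. Pruitt, *The growth of random walks and Lévy processes*, Ann. Probab. 9 (1981), 948–956.

[S] B. Saussol, *Absolutely continuous invariant measures for multidimensional expanding maps*, Israel J. Math. 116 (2000), 223–248.

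[SvS] W. Shen, S. van Strien, *On stochastic stability of expanding circle maps with neutral fixed points*, arXiv:1212.5671.
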